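\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P_N}
\newcommand{\EE}{\mathbb E_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\HH}{\mathbb H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sj}{\mathsf j}
\newcommand{\sk}{\mathsf k}
\newcommand{\sz}{\mathsf z}
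\newcommand{\hr}{\hat r}
\newcommand{\hth}{\hat\theta}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\smallskip}

\title{Vortex Large Deviations for Non-gradient Lattice Gases\\ in and out of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a full large deviation principle, at speed $t/\log N$, for the current through a slit in a two-dimensional lattice gas of size $N$ observed during any time $t\gtrsim N^2$. It holds for all speed-change exclusion processes with positive local rates that are reversible for the Bernoulli measures. No gradient condition, isotropy or convexity is assumed, and the gas may be driven out of equilibrium by reservoirs. The rate function involves only the mean current, the hydrodynamic densities at the two ends of the slit, and the determinant of the conductivity. It can display a first-order dynamical phase transition. The same theorem gives the large deviations of occupation times. The proof rests on a new interior regularity estimate for lattice gases and on a two-scale limit in logarithmic polar coordinates.
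\end{abstract}

\tableofcontents

\section{Introduction}

Macroscopic fluctuation theory describes a diffusive particle system by a diffusion matrix $D(\rho)$ and a conductivity $\sigma(\rho)$. In dimension two, it assigns to a density $\rho$ and a current $q$ the cost
\begin{equation}\label{eq:mft}
\frac12\int (q+D(\rho)\nabla\rho)\cdot\sigma(\rho)^{-1}(q+D(\rho)\nabla\rho)\,du
\end{equation}
per unit of microscopic time \cite{MFT}. This paper concerns an observable for which the infimum of \eqref{eq:mft} is zero, so that its large deviations must be computed from the particle system. We work with the lattice gases of \cite{FUY}.

\begin{definition}\label{def:model}
A bond of $\Z^2$ is written $b=(x,i)=\{x,x+e_i\}$. For $\eta\in\{0,1\}^{\Z^2}$, let $\eta^{xy}$ be obtained by exchanging $\eta_x$ and $\eta_y$, and set
\[
\eta^b=\eta^{x,x+e_i},\qquad \nabla_bf(\eta)=f(\eta^b)-f(\eta),\qquad \xi_b=\eta_x-\eta_{x+e_i},\qquad \tau_xf(\eta)=f(\eta_{x+\cdot}).
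\]
Fix positive local functions $c_1,c_2$ such that $c_i$ does not depend on $\eta_0,\eta_{e_i}$. The \underline{bulk dynamics} performs $\eta\to\eta^b$ at rate $c_b=\tau_xc_i$. It is reversible for the Bernoulli product measures $\nu_\rho$. Write $\chi(\rho)=\rho(1-\rho)$ and, for a local function $W$, $\widetilde W(\rho)=\nu_\rho[W]$. The \underline{transport coefficients} are given by
\begin{equation}\label{eq:sigma}
E\cdot\sigma(\rho)E=\inf_{g\text{ local}}\sum_{i=1}^2\nu_\rho\Big[c_i\big(E_i\xi_{(0,i)}+\nabla_{(0,i)}\Gamma_g\big)^2\Big],\qquad D=\frac{\sigma}{2\chi},\qquad \sigma_*=\sqrt{\det\sigma},
\end{equation}
where $E\in\R^2$, $\sigma$ is symmetric and $\Gamma_g$ is the formal sum $\sum_x\tau_xg$.
\end{definition}

The matrix $D$ is smooth and uniformly elliptic on $[0,1]$; see \cite{Ber} and \cite[Section 1.1]{FGW}. The symmetric simple exclusion process (SSEP) is the case $c_i\equiv\frac12$, where $\sigma_*=\chi$.

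\subsection{Motivation: the Current through a Slit}

Bodineau, Derrida and Lebowitz \cite{BDL} asked for the large deviations of the current through a slit of length comparable to the size $N$ of the system. They observed that two small vortices at the ends of the slit carry any prescribed current at an arbitrarily small cost \eqref{eq:mft}. They predicted a true cost of order $1/\log N$, and supported this by computing the variance for the SSEP. They also expected vortices to dominate in general diffusive systems, and in open systems \cite[Remark 2.3]{BDL}.

Qi \cite{Qi} recently obtained large deviation estimates at this scale. That work treats a single vortex, through the winding number of the SSEP in equilibrium on a disk during a time $TN^2$. It shows how the cost is lowered by a density which varies with $\log|x|/\log N$. Its upper bound is a one-dimensional variational problem in this variable. Its lower bound matches at density $\frac12$, and asymptotically for large currents.

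The logarithmic variable appeared earlier in the work of Chang, Landim and Lee \cite{CLL,LCL} on the occupation time of the planar SSEP in equilibrium. For non-gradient systems, large deviations are known at the hydrodynamic speed, see \cite{BFG}, and fluctuations of additive functionals are studied in \cite{GYZ}. We know of no large deviation result at the logarithmic speed for a non-gradient system or for a non-equilibrium steady state.

\subsection{Beyond Simple Exclusion and beyond Equilibrium}

We answer the question of \cite{BDL} for all the models of Definition \ref{def:model}, both closed and open. Three obstacles arise which are absent in \cite{Qi,CLL,LCL}.
\begin{itemize}
\item Out of equilibrium the invariant measure is unknown, and entropy is produced at a rate of order $1$. This is much larger than the cost $1/\log N$ to be computed.
\item The microscopic current is not a gradient. It has to be replaced by one at all scales between $1$ and $N$ simultaneously.
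\item The conductivity is neither concave nor scalar. Jensen's inequality cannot be used to average in time or in the angle, and a time-independent profile need not be optimal.
\end{itemize}

\textit{Organization of the paper.} Section \ref{sec:results} contains the results and the plan of the proof. Section \ref{sec:reg} proves the regularity estimate, and Section \ref{sec:two} constructs the two-scale limit. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Appendix \ref{app:H} verifies our hydrodynamic hypothesis in the standard settings. Appendix \ref{app:cost} treats the phase transition.

\section{Main Results}\label{sec:results}

Throughout the paper
\[
n:=\log N,\qquad t=t_N\ge t_0N^2\quad\text{for some fixed }t_0>0 .
\]
Time is not accelerated. Our main theorem is local: the dynamics is prescribed only in a region containing the observable.

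\begin{definition}\label{def:system}
Let $U\subset\R^2$ be bounded and open, and let $U_N=NU\cap\Z^2$. A \underline{system} is a sequence of Markov chains $(\eta(t'))_{0\le t'\le t}$ on $\{0,1\}^{\Lambda_N}$, with $\Lambda_N\supset U_N$ finite, which follow the bulk dynamics inside $U$. This means that for compact $K\subset U$ and large $N$, the only transitions which modify a site of $NK$ are the exchanges across bonds $b$ meeting $NK$, with rates $c_b$. The law of the trajectory is $\PP$.

The system has the \underline{profile} $\bar\rho\in C^1(U;(0,1))$ if, for all $\phi\in C_c(U)$ and $\delta>0$,
\begin{equation}\label{H}
\lim_{N\to\infty}\frac nt\log\PP\Big[\frac1t\int_0^t\Delta_\phi(\eta(t'))\,dt'+\frac{N^2}{t}\big(\Delta_\phi(\eta(0))+\Delta_\phi(\eta(t))\big)>\delta\Big]=-\infty,\tag{H}
\end{equation}
where $\Delta_\phi(\eta)=|N^{-2}\sum_x\phi(x/N)\eta_x-\int\phi\bar\rho|$. We then write $\bar q=-D(\bar\rho)\nabla\bar\rho$.
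\end{definition}

Hypothesis \eqref{H} involves only macroscopic averages of the density.

\begin{proposition}\label{prop:H}
Hypothesis \eqref{H} holds in each of the following cases.
\begin{enumerate}
\item[(a)] \textup{Equilibrium.} The chain is stationary with law $\nu_\gamma$, $\gamma\in(0,1)$, and $t=TN^2$. Here $\bar\rho\equiv\gamma$.
\item[(b)] \textup{Closed torus.} The chain is the bulk dynamics on $(\Z/N\Z)^2$ with a given number $(\gamma+o(1))N^2$ of particles, the initial law is otherwise arbitrary, and $t/N^2\to\infty$. Here $U=(0,1)^2$ and $\bar\rho\equiv\gamma\in(0,1)$.
\item[(c)] \textup{Reservoirs.} The domain $U$ is smooth, $\Lambda_N=U_N$, and $\rho_\partial\in C^\infty(\R^2;(0,1))$. Bonds of $U_N$ exchange at rate $c_b$, evaluated with $\eta=0$ outside $U_N$. A site $x$ with a neighbor outside $U_N$ is filled at rate $\rho_\partial(x/N)$ and emptied at rate $1-\rho_\partial(x/N)$. The initial law is arbitrary, for instance the steady state, and $t/N^2\to\infty$. Here $\nabla\cdot(D(\bar\rho)\nabla\bar\rho)=0$ in $U$ and $\bar\rho=\rho_\partial$ on $\partial U$.
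\end{enumerate}
\end{proposition}

\subsection{Statement of Main Results}

Fix finitely many distinct points $z_k\in U$. Set $x_k=\lfloor Nz_k\rfloor$, $\gamma_k=\bar\rho(z_k)$ and $r_x=1+\min_k|x-x_k|$.

\begin{definition}
Let $A:U\setminus\{z_k\}_k\to\R^2$ be smooth and vanish outside a compact subset of $U$. Suppose that $A(u)-\kappa_k\frac{(u-z_k)^\perp}{2\pi|u-z_k|^2}$ extends smoothly to $z_k$, where $\kappa_k\in\R$ may be zero. A \underline{vortex field} with charges $\kappa_k$ is a sequence of functions $A^N$ on bonds, supported in $NK$ for a compact $K\subset U$, with
\[
|A^N_{(x,i)}|\le C/r_x\quad\text{for all }x,\qquad |A^N_{(x,i)}-N^{-1}A_i(x/N)|\le C/r_x^2\quad\text{if }r_x\ge10 .
\]
Its integrated current is $Q_t(A^N)=\sum_bA^N_bQ_{t,b}$, where $Q_{t,(x,i)}$ is the net number of particles which jump from $x$ to $x+e_i$ during $[0,t]$.
\end{definition}

\begin{definition}
For $\gamma\in(0,1)$, $\lambda\in\R$ and $w\in C([0,1])$, define
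\begin{equation}\label{eq:Psi}
\Psi_\gamma(\lambda,w)=\sup_{\rho(0)=\gamma}\Big\{w(\rho(1))+\frac{\lambda^2}{4\pi}\int_0^1\sigma_*(\rho)\,ds-\cA(\rho)\Big\},\qquad
\cA(\rho)=\pi\int_0^1\frac{\sigma_*(\rho)}{4\chi(\rho)^2}\,\dot\rho^2\,ds .
\end{equation}
The supremum is over absolutely continuous $\rho:[0,1]\to[0,1]$, and the integrand of $\cA$ is $0$ where $\rho\in\{0,1\}$. The \underline{cost of one vortex} $I_\gamma$ is the Legendre transform of $\Psi_\gamma(\cdot,0)$. Equivalently, $I_\gamma$ is the convex envelope of
\begin{equation}\label{eq:static}
J\longmapsto\inf_{\rho(0)=\gamma}\Big\{\frac{\pi J^2}{\int_0^1\sigma_*(\rho)\,ds}+\cA(\rho)\Big\}.
\end{equation}
\end{definition}

One should think of $\rho(s)$ as the density at distance $N^{1-s}$ from the center of the vortex.

\begin{theorem}\label{th:main}
\textup{\textbf{[Vortex Large Deviation Principle]}} Consider a system with profile $\bar\rho$, a vortex field $A^N$, and local functions $V_k$ with values in $\R^m$. Let
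\[
Z_N=\Big(\frac{Q_t(A^N)}t-\int A\cdot\bar q\,du,\ \ \frac1t\int_0^t\sum_k\tau_{x_k}V_k(\eta(t'))\,dt'\Big)\in\R\times\R^m .
\]
For every $(\lambda,\beta)\in\R\times\R^m$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac{\log N}t\log\EE\exp\Big\{\frac t{\log N}(\lambda,\beta)\cdot Z_N\Big\}=\Psi(\lambda,\beta):=\sum_k\Psi_{\gamma_k}\big(\kappa_k\lambda,\ \beta\cdot\widetilde V_k\big).
\end{equation}
Moreover, $Z_N$ satisfies the full large deviation principle with speed $t/\log N$. Its good rate function is the Legendre transform $\Psi^*$, whether or not $\Psi$ is differentiable.
\end{theorem}

Let $\Sigma=[z_1,z_2]\subset U$ be a segment with unit normal $\mathsf n$. Let $Q^\Sigma_t$ be the net number of particles which cross $N\Sigma$ in the direction $\mathsf n$ during $[0,t]$. Sites on the line through $N\Sigma$ are assigned to the side to which $\mathsf n$ points.

\begin{corollary}\label{cor:slit}
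\textup{\textbf{[Current through a Slit]}} For a system with profile $\bar\rho$, the current $Q^\Sigma_t/t$ satisfies the large deviation principle with speed $t/\log N$ and rate function
\[
I(J)=\min\big\{I_{\bar\rho(z_1)}(J_1)+I_{\bar\rho(z_2)}(J_2):\ J_1+J_2=J-\bar J\big\},\qquad \bar J=\int_\Sigma\bar q\cdot\mathsf n .
\]
In cases (b) and (c) of Proposition \ref{prop:H}, the long-time limit may be taken first:
\[
\lim_{N\to\infty}\lim_{t\to\infty}\frac{\log N}{t}\log\EE\, e^{\lambda Q^\Sigma_t/\log N}=\lambda\bar J+\Psi_{\bar\rho(z_1)}(\lambda,0)+\Psi_{\bar\rho(z_2)}(\lambda,0).
\]
\end{corollary}

Thus the reservoirs, and the length and direction of the slit, enter only through the three numbers $\bar J,\bar\rho(z_1),\bar\rho(z_2)$. For small $\lambda$ one has $\Psi_\gamma(\lambda,0)\sim\lambda^2\sigma_*(\gamma)/4\pi$. For the SSEP with unit rates this agrees with the variance $\frac2\pi\chi(\gamma)\,t\log N$ found in \cite[(4.12)]{BDL}.

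\begin{corollary}\label{cor:occ}
\textup{\textbf{[Occupation Times and Pointwise Local Equilibrium]}} Let $z\in U$. For a system with profile $\bar\rho$, the occupation time $\frac1t\int_0^t\eta_{\lfloor Nz\rfloor}(t')\,dt'$ satisfies the large deviation principle with speed $t/\log N$. The rate function is the convex envelope on $[0,1]$ of
\[
a\longmapsto\pi\Big(\int_{\bar\rho(z)}^a\frac{\sqrt{\sigma_*(\rho)}}{2\chi(\rho)}\,d\rho\Big)^2 .
\]
In case (c), the steady state seen from the single site $\lfloor Nz\rfloor$ converges weakly to $\nu_{\bar\rho(z)}$.
\end{corollary}

For the SSEP this is the arcsine formula of \cite{CLL}. The next result shows that the last sentence of Theorem \ref{th:main} is needed. Transitions of this kind were predicted for total currents in \cite{BDGJL,BKL}.

\begin{proposition}\label{prop:DPT}
\textup{\textbf{[First-order Dynamical Phase Transition]}} Suppose that $\gamma\in(0,1)$ is a local, but not global, maximum of $\sigma_*$. Then there are $0<J_-<J_+$ such that $I_\gamma(J)=\pi J^2/\sigma_*(\gamma)$ for $|J|\le J_-$, and $I_\gamma$ is affine on $[J_-,J_+]$. There are rates as in Definition \ref{def:model} for which such a $\gamma$ exists.
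\end{proposition}

\begin{remark}
The winding number of \cite{Qi} corresponds to the SSEP in case (a), with one charge $2\pi$. Its field is not compactly supported in the disk, but the part $F$ near the boundary is exponentially negligible. Indeed $\sum_bF_b^2\le C$, so the generator tilted by $\lambda F/n$ has symmetric part at most $\sum_b(\cosh(\lambda F_b/n)-1)=O(n^{-2})$ in $L^2(\nu_\gamma)$. For the SSEP the function \eqref{eq:static} is convex, and $I_\gamma(J/2\pi)$ is the function $F^\uparrow(J)$ of \cite{Qi}. The upper bound of that paper is therefore sharp.
\end{remark}

\subsection{Proof Strategy: Regularity and Two-scale Limits}

Both bounds follow from a description of all path laws whose entropy relative to $\PP$ is $O(t/n)$.

\smallskip
\underline{\textit{Regularity.}} We show that under such a law the Dirichlet form in a square of radius $e^{-L}N$ is $O(1/n+L^{-9/8})$, whatever the dynamics far away. Local entropy estimates go back to Fritz \cite{Fri}, and averaging over the radius is also used in the equilibrium Caccioppoli inequality of \cite{FGW}. With a Bernoulli reference measure this method gives $L^{-1}$. That just fails to tie the density at small scales to the macroscopic one. We gain a power of $L$ by taking a P\'olya urn as the reference measure. The urn is still reversible, and it adjusts to the random density in the square.

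\smallskip
\underline{\textit{Two-scale limit.}} The current and the drift then converge to two vectors in a Hilbert space of forms. One is closed and the other is orthogonal to exact forms. Varadhan's characterization of closed forms \cite{Var} reduces them to a current $q$ and a density gradient $v$, conditioned on the local density.

\smallskip
\underline{\textit{Vortex structure.}} Nonlinear gauge transformations show that $q$ has no radial flux, even after conditioning on the density. So $q$ and $v$ are orthogonal on each circle, and the cost splits into the two terms of \eqref{eq:static}. The same identities determine the profile of a tilted process, which gives the lower bound.

\section{Interior Regularity for Laws of Small Entropy}\label{sec:reg}

Hypothesis \eqref{H} is not used in Sections \ref{sec:reg} and \ref{sec:two}. Constants $c,C$ do not depend on $N$, which is always large.

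\subsection{Averaged States}

Let $\mathcal T=[\alpha t,\alpha't]$ with fixed $0\le\alpha<\alpha'\le1$, and let $P$ be a law on trajectories. For a function $\omega(\eta,\eta')$ of transitions, set
\[
\mu=\frac1{|\mathcal T|}\int_{\mathcal T}P(\eta(t')\in\cdot)\,dt',\qquad
\cJ(\omega)=\frac1{|\mathcal T|}E_P\sum_{\text{jumps at }t'\in\mathcal T}\omega(\eta(t'-),\eta(t')),\qquad h=\frac{H(P|\PP)}{|\mathcal T|}.
\]
Write $\nabla\Phi(\eta,\eta')=\Phi(\eta')-\Phi(\eta)$ and $\cH(\omega)(\eta)=\sum_{\eta'}\mathsf r(\eta,\eta')(e^{\omega(\eta,\eta')}-1)$, where $\mathsf r$ denotes the jump rates. The entropy inequality, applied to the exponential martingale of $\omega$, gives the first of the two bounds
\begin{equation}\label{eq:basic}
\cJ(\omega)\le h+\mu[\cH(\omega)],\qquad |\cJ(\nabla\Phi)|\le\osc\Phi/|\mathcal T|\le CN^{-2}\osc\Phi .
\end{equation}
The second holds because the sum telescopes. A sequence of laws $P$ is \underline{admissible} if $h\le C/n$. We fix such a sequence.

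A \underline{form} is a family of functions $\omega_b$ with $\omega_b(\eta^b)=-\omega_b(\eta)$; we say that $\omega_b$ is odd for $b$. It is viewed as a function of the transitions $\eta\to\eta^b$, equal to zero on other transitions. A deterministic field $F=(F_b)$ is identified with the form $F_b\xi_b$. Fields and forms are always supported in $NK$ for some compact $K\subset U$.

Let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$, let $\mu_\Lambda$ be the marginal on $\Lambda$, and let $\bar\eta_S$ be the average of $\eta$ over $S$. Define
\[
\cD^\Lambda_{xy}=\sum_{\eta\in\{0,1\}^\Lambda}\Big(\sqrt{\mu_\Lambda(\eta^{xy})}-\sqrt{\mu_\Lambda(\eta)}\Big)^2\le2,\qquad \cD(\Lambda)=\sum_{b\subset\Lambda}\cD^\Lambda_b .
\]
We denote by $B_r$ the lattice square of radius $r$ around a center given by the context.

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item[(i)] $\cD^\Lambda_{xy}$ increases with $\Lambda$. If $\varphi$ depends only on $\Lambda$ and $\varphi(\eta^{xy})=-\varphi(\eta)$, then $|\mu[\varphi]|\le(\cD^\Lambda_{xy})^{1/2}\|\varphi\|_\mu$.
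\item[(ii)] If $S\subset\Lambda$ is a square or an annulus $B_{4r}\setminus B_r$, then $|S|^{-2}\sum_{x,y\in S}\cD^\Lambda_{xy}\le C\sum_{b\subset S}\cD^\Lambda_b$.
\item[(iii)] If $w,w'$ are probability vectors on $\Lambda$ with entries at most $\epsilon$, then
\[
\Big\|\sum_x(w_x-w'_x)\eta_x\Big\|_\mu^2\le\sum_{x,y}w_xw'_y\cD^\Lambda_{xy}+6\epsilon .
\]
\item[(iv)] For $1\le r\le r'$, $\ \|\bar\eta_{B_r}-\bar\eta_{B_{r'}}\|_\mu\le C\big[(1+\log(r'/r))\,\cD(B_{2r'})\big]^{1/2}+C/r$.
\item[(v)] If $c_b\xi_b$ depends only on $\Lambda$ whenever $F_b\neq0$, then $|\cJ(F)|\le C\|F\|_{\ell^2}(1/n+\cD(\Lambda))^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Taking marginals decreases the Hellinger distance. For the bound, apply Cauchy--Schwarz to $\mu[\varphi]=\frac12\sum_\eta\varphi(\eta)(\mu_\Lambda(\eta)-\mu_\Lambda(\eta^{xy}))$.

(ii) The exchange of $x$ and $y$ is a product of exchanges along a path, each bond being used at most twice. Hence $(\cD^\Lambda_{xy})^{1/2}\le2\sum_{b\in\text{path}}(\cD^\Lambda_b)^{1/2}$. In a rectangle with sides of order $r$, paths with one turn have length $O(r)$, and each bond is used by $O(r^3)$ of them. This gives the claim for rectangles. The annulus is a union of four such rectangles; pass from one to the next through a uniform point of their common corner square.

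(iii) Let $X=\sum_{x,y}w_xw'_y(\eta_x-\eta_y)$. It differs by at most $\epsilon$ from its even part under $\eta\to\eta^{xy}$. By (i), $\mu[(\eta_x-\eta_y)X]\le(\cD^\Lambda_{xy})^{1/2}\|X\|_\mu+3\epsilon$. Multiply by $w_xw'_y$, sum, and use Young's inequality.

(iv) Go from $B_r$ to $B_{r'}$ through the annuli $B_{2^{j+1}r}\setminus B_{2^jr}$. Bound each increment by (ii) and (iii), and sum by Cauchy--Schwarz. Each bond is used a bounded number of times.

(v) Apply \eqref{eq:basic} to $\pm F/(\sqrt n\|F\|_{\ell^2})$ and expand $\cH$ to second order. Bound the linear term by (i).
\end{proof}

\subsection{A Caccioppoli Inequality Relative to the P\'olya Urn}

Fix $z\in U$ and center the squares at $\lfloor Nz\rfloor$. Let $L_0\ge10$ be such that the closed square of radius $4e^{-L_0}$ around $z$ lies in $U$.

\begin{proposition}\label{prop:reg}
\textup{\textbf{[Interior Regularity]}} For $L\ge L_0$,
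\[
d(L):=\cD(B_{e^{-L}N})\le C\Big(\frac1n+L^{-9/8}\Big).
\]
\end{proposition}

\begin{proof}
Replace $\mu$ by $(1-N^{-10})\mu+N^{-10}\nu_{1/2}$. This changes $d(L)$ by $O(N^{-3})$. For $\Phi$ depending on $B_{2e^{-L_0}N}$ we have $\cH(\nabla\Phi)\ge-CN^2$. Hence \eqref{eq:basic} still gives
\begin{equation}\label{eq:DV}
-\mu[\cH(\nabla\Phi)]\le C/n+CN^{-2}\osc\Phi .
\end{equation}
Let the integer $r_0\ge1$ bound the $\ell^\infty$-diameter of the set $\hat b$ formed by $b$ and the sites on which $c_b$ depends. Call $b$ \emph{interior} for $r$ if $\hat b\subset B_r$. Write $b\in\partial_r$ if $b$ meets $B_r$ but is not interior. Each bond lies in $\partial_r$ for at most $r_0$ integers $r$.

\step{Step 1: The test function.}
Let $\delta\in(0,1]$. On $\{0,1\}^{B_r}$, let $\varpi_r$ be the mixture of the $\nu_\rho$ in which $\rho$ has the Beta law with both parameters equal to $\delta(|B_r|-1)$. This measure is exchangeable. The urn rule gives $\varpi_r(\eta)\ge(\delta/3)^{|B_r|}$ and
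\begin{equation}\label{eq:urn}
\hat p_x:=\varpi_r(\eta_x=1\mid\eta_{B_r\setminus x})=\frac{\bar p_x+\delta}{1+2\delta},\qquad\text{where }\bar p_x=\bar\eta_{B_r\setminus x}.
\end{equation}
Let $R_1<R_2\le2e^{-L_0}N$. Take weights $w_r\ge0$ on the integers of $[R_1+r_0,R_2-r_0]$ with $\sum_rw_r=\frac12$ and $\alpha_r:=2r_0w_r\le1$. Define
\[
u_r=\sqrt{\mu_{B_r}/\varpi_r},\qquad\Phi=\sum_rw_r\log u_r,\qquad\sz_{r,b}=\frac{u_r(\eta^b)}{u_r(\eta)},\qquad G_{r,b}=\mu\big[(\sz_{r,b}-1)_+^2\big].
\]
Then $\osc\Phi\le C(R_2^2\log(4/\delta)+n)$. By convexity of the exponential,
\[
e^{\nabla_b\Phi}-1\le\sum_{r:\ b\text{ interior}}w_r(\sz_{r,b}-1)+\frac1{2r_0}\sum_{r:\ b\in\partial_r}(\sz_{r,b}^{\alpha_r}-1).
\]
If $b$ is interior, the exchangeability of $\varpi_r$ gives
\[
\mu[c_b(\sz_{r,b}-1)]=-\frac12\sum_\eta c_b\Big(\sqrt{\mu_{B_r}(\eta^b)}-\sqrt{\mu_{B_r}(\eta)}\Big)^2\le-c\,\cD_b^{B_r}.
\]
If $b\in\partial_r$, group the configurations on $B_{R_2}$ in pairs $\{\eta,\eta^b\}$, labelled so that $\sz=\sz_{r,b}(\eta)\ge1$. Let $a^2$ and $a'^2$ be their $\mu_{B_{R_2}}$-probabilities. For $\alpha\le1$,
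\begin{align*}
a^2(\sz^\alpha-1)+a'^2(\sz^{-\alpha}-1)&=a^2(\sz^\alpha+\sz^{-\alpha}-2)+(a^2-a'^2)(1-\sz^{-\alpha})\\
&\le\alpha^2a^2(\sz-1)^2+2\alpha a|a-a'|(\sz-1).
\end{align*}
Hence $\mu[c_b(\sz_{r,b}^{\alpha_r}-1)]\le Cw_r^2G_{r,b}+Cw_r(G_{r,b}\cD_b^{B_{R_2}})^{1/2}$. Summing over $b$ in \eqref{eq:DV} yields
\begin{equation}\label{eq:cacc}
\cD(B_{R_1})\le C\Big[\frac1n+\frac{R_2^2}{N^2}\log\frac4\delta+\Xi+\sqrt{\Xi\,\cD(B_{R_2})}\Big],\qquad\Xi=\sum_rw_r^2\sum_{b\in\partial_r}G_{r,b}.
\end{equation}

\step{Step 2: The boundary terms.}
If $b\subset B_r$, then $G_{r,b}\le\cD_b^{B_r}$. Suppose that $b$ has exactly one endpoint $x$ in $B_r$, and let $p_x=\mu(\eta_x=1\mid\eta_{B_r\setminus x})$. On $B_r$, the exchange either does nothing or flips $\eta_x$. Filling $x$ multiplies $u_r^2$ by $p_x(1-\hat p_x)/[\hat p_x(1-p_x)]$. Since $(\sz-1)_+^2\le(\sz^2-1)_+$,
\begin{equation}\label{eq:G}
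G_{r,b}\le\mu\Big[\frac{(p_x-\hat p_x)_+}{\hat p_x}+\frac{(\hat p_x-p_x)_+}{1-\hat p_x}\Big]\le\frac3\delta\,\mu|p_x-\bar p_x|+2\delta .
\end{equation}
The last inequality uses \eqref{eq:urn}: $\hat p_x$ belongs to $[\delta/3,1-\delta/3]$, lies between $\bar p_x$ and $\frac12$, and is within $\delta$ of $\bar p_x$.

Let $\varsigma$ be the sign of $p_x-\bar p_x$, which is a function of $\eta_{B_r\setminus x}$. Then $\mu|p_x-\bar p_x|=\mu[\varsigma(\eta_x-\bar p_x)]$. For $y\in S_r:=B_{2r}\setminus B_r$, the function $\varsigma(\eta_x-\eta_y)$ is odd under $\eta\to\eta^{xy}$. Average over $y$, and use Lemma \ref{lem:elem}(ii),(iii) to compare $\bar\eta_{S_r}$ with $\bar p_x$. For $2r\le R_2$ we get
\begin{equation}\label{eq:p}
\mu|p_x-\bar p_x|\le\frac1{|S_r|}\sum_{y\in S_r}\big(\cD_{xy}^{B_{R_2}}\big)^{1/2}+C\,\cD(B_{R_2})^{1/2}+\frac Cr .
\end{equation}

\step{Step 3: A bound of order one.}
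Take $\delta=1$ and uniform weights, assuming $R_2-R_1\ge8r_0$. Then $G_{r,b}\le C$ and $\Xi\le CN/(R_2-R_1)$. So \eqref{eq:cacc} gives
\[
\cD(B_{R_1})\le\tfrac12\cD(B_{R_2})+CN/(R_2-R_1).
\]
Iterate this along the radii $e^{-L_0}N(2-(3/4)^j)$, as long as the gaps are at least $8r_0$. At the last index, $2^{-j}\le(3/4)^{2j}\le CN^{-2}$, while $\cD\le CN^2$ always holds. Since $\sum_j2^{-j}(4/3)^j<\infty$, we obtain $d(L_0)\le C$.

\step{Step 4: Improvement of the exponent.}
Suppose that $d(L)\le CL^{-a}$ on $[L_0,n/2]$ for some $a\in[0,1]$. By Step 3 this holds with $a=0$. For $L_0\le L\le n/4$, choose
\[
R_1=e^{-2L}N\ge\sqrt N,\qquad R_2=e^{-L}N,\qquad\delta=L^{-a/4},
\]
and let $w_r$ be proportional to $1/r$ on $[2R_1,R_2/4]$. Then $w_r\le C/(rL)$.

The bonds contained in $B_r$ contribute at most $C/N$ to $\Xi$. For the others, let $r$ run over a dyadic block $[\bar r,2\bar r)$ with $\bar r\le R_2/4$. Each site of $B_{2\bar r}$ occurs at most twice as the endpoint $x$. By \eqref{eq:G}, \eqref{eq:p} and Lemma \ref{lem:elem}(ii) on $B_{4\bar r}$, the sum of the $G_{r,b}$ over the block is at most
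\[
C\bar r^2(\delta^{-1}L^{-a/2}+\delta)\le C\bar r^2L^{-a/4}.
\]
There are $O(L)$ blocks, so $\Xi\le CL^{-1-a/4}$. Now \eqref{eq:cacc} gives
\[
d(2L)\le C\big(1/n+L^{-1-a/4}+L^{-1/2-5a/8}\big).
\]
Since $1/n\le1/L$, we may replace $a$ by $\min\{1,\frac12+\frac{5a}8\}$. This produces the exponents $0,\frac12,\frac{13}{16},1$. One more application, with $a=1$, proves the claim for $L\le n/2$. For larger $L$ it follows by monotonicity.
\end{proof}

Because $9/8>1$, the errors can be summed over scales.

\begin{corollary}\label{cor:sum}
Let $L_0+1\le L\le L'\le n$. Then
\[
\|\bar\eta_{B_{e^{-L}N}}-\bar\eta_{B_{e^{-L'}N}}\|_\mu\le C\big(\sqrt{L'/n}+L^{-1/16}+e^{L'}/N\big).
\]
If a field satisfies $|F_{(x,i)}|\le|x-\lfloor Nz\rfloor|^{-1}$ and is supported on $x\in B_{e^{-L}N}\setminus B_{e^{-L'}N}$, then
\[
|\cJ(F)|\le C\big(\sqrt{L'/n}+L^{-1/16}\big).
\]
\end{corollary}

\begin{proof}
Cut $[L,L']$ at the points $2^jL$, and apply Lemma \ref{lem:elem}(iv) or (v) to each piece. Apart from the terms $C/r$ in (iv), the $j$-th piece contributes at most $C[2^jL(1/n+(2^jL)^{-9/8})]^{1/2}$.
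\end{proof}

\section{The Two-scale Limit}\label{sec:two}

\subsection{Closed and Exact Forms}

Let $\HH_\rho$ be the space of pairs $\varphi=(\varphi_1,\varphi_2)\in L^2(\nu_\rho)^2$ with $\varphi_i$ odd for $(0,i)$. Its inner product is $\langle\varphi,\varphi'\rangle_\rho=\sum_i\nu_\rho[c_i\varphi_i\varphi_i']$. It is the zero space if $\rho\in\{0,1\}$. We write $\varphi_{(x,i)}=\tau_x\varphi_i$.

Let $\xi^i\in\HH_\rho$ have $i$-th component $\xi_{(0,i)}$ and other component $0$. Let $\mathcal E_\rho$ be the closure of the exact forms $\nabla\Gamma_g=(\nabla_{(0,i)}\Gamma_g)_i$, $g$ local, and let $\Pi_\rho$ be the orthogonal projection onto $\mathcal E_\rho^\perp$. Then \eqref{eq:sigma} reads $\sigma_{ij}=\langle\Pi_\rho\xi^i,\Pi_\rho\xi^j\rangle_\rho$.

An element $\varphi$ is \underline{closed} if, for $\nu_\rho$-a.e.\ $\eta$, the values $\varphi_b$ sum to zero along every finite sequence of exchanges leading from $\eta$ back to $\eta$. We quote two facts.
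\begin{enumerate}
\item[(F1)] For $\rho\in(0,1)$, every closed $\varphi\in\HH_\rho$ lies in $E_1\xi^1+E_2\xi^2+\mathcal E_\rho$ for a unique $E\in\R^2$. See \cite{FUY}, \cite[Appendix 3, Theorem 4.14]{KL}, or \cite[Theorem 2]{BS}.
\item[(F2)] For each $\delta>0$ there are local functions $g_1,g_2$ with $\|\sum_iE_i(\xi^i+\nabla\Gamma_{g_i})\|_\rho^2\le E\cdot\sigma(\rho)E+\delta|E|^2$ for all $\rho\in[0,1]$ and $E\in\R^2$. See \cite[Lemma 2.1]{FUY}.
\end{enumerate}

\subsection{Construction of the Limit}

We need the limit in two settings. Each specifies a set $\Lambda$, a number $\eps$, weights $a_x$, slow variables $y_x$, and a class of test functions $\psi(y)$.

\smallskip\noindent
\textbf{(M) Macroscopic setting.} Let $O\subset U$ be open, let $\Lambda=NO\cap\Z^2$, and assume $\cD(\Lambda)\le C$. Put
\[
\eps=1,\qquad a_x=1/N,\qquad y_x=(x/N,\rho^N),\qquad\rho^N=N^{-2}\textstyle\sum_{x'\in\Lambda}\eta_{x'}\delta_{x'/N}.
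\]
Test functions are finite sums of products $\phi(u)G(\varrho)$. Here $\phi\in C_c^\infty(O)$, and $G$ is a \emph{cylinder function}: a smooth function of finitely many integrals $\langle\varrho,\phi_j\rangle$ with $\phi_j\in C_c^\infty(O)$.

\smallskip\noindent
\textbf{(V) Vortex setting.} Near $x_k$, let $\Lambda$ be the square of radius $N\exp(-n^{8/9})$ around $x_k$. For $x-x_k=N^{1-s}(\cos\theta,\sin\theta)$ in that square, put
\[
\eps=\sqrt{2\pi/n},\qquad a_x=\frac{\eps}{2\pi|x-x_k|},\qquad y_x=(k,s,\theta).
\]
Test functions are smooth, with compact support in $0<s<1$.

\smallskip
In both settings $h+\cD(\Lambda)\le C\eps^2$; in (V) this is Proposition \ref{prop:reg}. For a test function, write $\psi_x=a_x\psi(y_x)$. Uniformly in $\eta$,
\begin{equation}\label{eq:slow}
\sum_x\psi_x^2\le C,\quad\max_x|\psi_x|\to0,\quad\sum_x(\psi_{x+e_i}-\psi_x)^2\to0,\quad\sum_x|\psi_x|\le CN,\quad|\nabla_b\psi_x|\le CN^{-4}.
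\end{equation}
From now on we pass to subsequences without comment. By compactness there is a finite measure $M(dy,d\eta)$ such that $\sum_xa_x^2\,\mu[\psi(y_x)\tau_xW]\to M[\psi W]$ for all test functions $\psi$ and local $W$. Let $\eta^\ell_x$ be the average of $\eta$ over the square of radius $\ell$ around $x$.

\begin{lemma}\label{lem:M}
We have $M=\int\fm(dy,d\rho)\,\nu_\rho(d\eta)$, where $\fm$ has the following form.

In (M), $\fm=du\,\mathbf P(d\varrho)\,\delta_{\varrho(u)}(d\rho)$. Here $\mathbf P$ is the limit law of $\rho^N$, carried by densities $0\le\varrho\le1$.

In (V), $\fm=ds\,\frac{d\theta}{2\pi}\,\fm^k_s(d\rho)$ on the $k$-th component. Here $ds\,\fm^k_s$ is the limit of $ds\,\mu(\bar\eta_{B_{N^{1-s}}}\in\cdot)$, with squares centered at $x_k$. Moreover,
\begin{equation}\label{eq:2block}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\sum_x\psi_x^2\,\|\eta_x^\ell-\bar\eta_{B_{|x-x_k|}}\|_\mu^2=0 .
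\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:elem}(i) and \eqref{eq:slow}, $M[\psi\nabla_bW]=0$. So $\eta$ is exchangeable given $y$. De Finetti's theorem gives the representation, with $\rho=\lim_\ell\eta_0^\ell$ almost surely. For a square $S\subset\Lambda$, Lemma \ref{lem:elem}(ii),(iii) gives
\[
\frac1{|S|}\sum_{x\in S,\ \operatorname{dist}(x,S^c)>\ell}\|\eta_x^\ell-\bar\eta_S\|_\mu^2\le C\sum_{b\subset S}\cD^\Lambda_b+C\ell^{-2}.
\]
In (M), average this over a tiling by squares of side $\delta N$. The right side becomes $O(\delta^2+\ell^{-2})$, and Lebesgue's differentiation theorem gives $\rho=\varrho(u)$. In (V), use the squares $B_{2^j}$ and Lemma \ref{lem:elem}(iv). Since $\cD(\Lambda)\to0$, we get \eqref{eq:2block}. Finally, the weights $a_x^2=(2\pi n|x-x_k|^2)^{-1}$ approximate $ds\,d\theta/2\pi$, and $\bar\eta_{B_{|x-x_k|}}$ does not depend on $\theta$.
\end{proof}

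Let $\HH=\int^\oplus\HH_\rho\,d\fm$. This is the space of odd pairs in $L^2(M)^2$, with $\langle\varphi,\varphi'\rangle=\sum_iM[c_i\varphi_i\varphi'_i]$. A \underline{test form} is a finite sum $\varphi=\sum_j\psi^j(y)\varphi^j(\eta)$, where the $\psi^j$ are test functions and the $\varphi^j$ are local odd pairs. Test forms are dense in $\HH$. The microscopic version $\varphi^N_{(x,i)}$ is the odd part of $\sum_j\psi^j_x\tau_x\varphi^j_i$. Taking the odd part is only needed in (M), where it costs $O(N^{-4})$.

For a form $\omega$, set
\[
\|\omega\|_N^2=\sum_b\mu[c_b\omega_b^2],\qquad\cK(\omega)=\sum_b\mu[c_b\omega_b].
\]
A sequence of forms is \underline{small} if $\sup_{b,\eta}|\omega_b|\to0$, $\|\omega\|_N$ is bounded, and each $c_b\omega_b$ depends only on the set $\Lambda$ which contains $b$. For a test form, $\varphi^N$ is small and $\|\varphi^N\|_N\to\|\varphi\|$.

\begin{proposition}\label{prop:two}
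There are $q,v\in L^2(\fm;\R^2)$, equal to zero where $\rho\in\{0,1\}$, with the following properties.
\begin{enumerate}
\item[(a)] Let $\psi=(\psi^1,\psi^2)$ be test functions and $G\in C([0,1])$. If $\omega$ is small and
\[
\lim_\ell\limsup_N\sum_{x,i}\|\omega_{(x,i)}-\psi^i_xG(\eta^\ell_x)\xi_{(x,i)}\|_\mu^2=0,
\]
then $\eps^{-1}\cJ(\omega)\to\int G(\rho)\,\psi\cdot q\,d\fm$.
\item[(b)] For local $W$, $\ \eps^{-1}\sum_x\mu[\psi_x(\tau_{x+e_i}W-\tau_xW)]\to\int\psi\,\widetilde W'(\rho)\,v_i\,d\fm$.
\item[(c)] $\liminf h/\eps^2\ge\frac12\int_{\{0<\rho<1\}}(q+Dv)\cdot\sigma^{-1}(q+Dv)\,d\fm$.
\item[(d)] Let $\varphi_0=\sum_iE_i(y)(\xi^i+\nabla\Gamma_{g_i})$ be a test form. If $\eps^{-1}(\cJ-\cK)(\varphi^N)\to\langle\varphi_0,\varphi\rangle$ for all test forms $\varphi$, then $q+Dv=\sigma E$ a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: The current and the drift as vectors of $\HH$.}

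Let $\omega$ be small. Lemma \ref{lem:elem}(i) gives $|\cK(\omega)|\le C\eps\|\omega\|_N$. For $a\in\R$, \eqref{eq:basic} applied to $a\eps\omega$ gives
\begin{equation}\label{eq:quad}
a\,\eps^{-1}(\cJ-\cK)(\omega)\le h/\eps^2+\tfrac12a^2\|\omega\|_N^2+o(1).
\end{equation}
Optimizing in $a$, we find
\begin{equation}\label{eq:cont}
\limsup\eps^{-1}\big(|\cJ(\omega)|+|\cK(\omega)|\big)\le C\limsup\|\omega\|_N .
\end{equation}
By diagonal extraction and the Riesz theorem there are $\sj,\sk\in\HH$ such that, for every test form,
\[
\eps^{-1}\cJ(\varphi^N)\to\langle\sj,\varphi\rangle,\qquad\eps^{-1}\cK(\varphi^N)\to\langle\sk,\varphi\rangle .
\]
By \eqref{eq:quad}, $\frac12\|\sj-\sk\|^2\le\liminf h/\eps^2$. Define $q_i(y,\rho)=\langle\sj,\xi^i\rangle_\rho$. Since $G(\eta_0^\ell)\xi^i\to G(\rho)\xi^i$ in $\HH$, property (a) follows from \eqref{eq:cont}.

\step{Step 2: The current is orthogonal to exact forms.}
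Let $\Phi=\sum_x\psi_x\tau_xg$ with $g$ local. By \eqref{eq:basic} and \eqref{eq:slow}, $\eps^{-1}\cJ(\nabla\Phi)\to0$ and $\|\nabla\Phi-(\psi\nabla\Gamma_g)^N\|_N\to0$. Hence $\langle\sj,\psi\nabla\Gamma_g\rangle=0$.

Apply this to $g\,G(\eta_0^\ell)$ with $G$ smooth. An exchange modifies $O(\ell)$ of the averages $\eta_x^\ell$, each by $O(\ell^{-2})$. So $\nabla\Gamma_{gG(\eta_0^\ell)}\to G(\rho)\nabla\Gamma_g$ in $\HH$, and $\langle\sj,\psi G(\rho)\nabla\Gamma_g\rangle=0$. Thus $\sj\perp\mathcal E_\rho$ for $\fm$-a.e.\ $(y,\rho)$.

\step{Step 3: The drift is closed.}
For every bond $b$ and every local function $f$ which is odd for $b$,
\begin{equation}\label{eq:k}
\eps^{-1}\sum_x\mu[\psi_x\tau_xf]\to M[\psi\,\sk_bf].
\end{equation}
For $b=(0,i)$ this is the definition of $\sk$, applied to $f/c_i$. Other bonds follow by translation, using \eqref{eq:slow} and \eqref{eq:cont}.

Let $S$ be a finite square, and let $\zeta_0,\dots,\zeta_p=\zeta_0$ be configurations on $S$ with $\zeta_j=\zeta_{j-1}^{b_j}$. Let $W$ be a local function of $\eta_{S^c}$. The functions $f_j=W\cdot(\mathbf 1_{\eta_S=\zeta_{j-1}}-\mathbf 1_{\eta_S=\zeta_j})$ are odd for $b_j$, and their sum is zero. By \eqref{eq:k},
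\[
\sum_jM[\psi W\,\sk_{b_j}\mathbf 1_{\eta_S=\zeta_{j-1}}]=0 .
\]
The $\zeta_j$ have the same $\nu_\rho$-probability, $\rho$ is a function of $\eta_{S^c}$, and $\psi,W$ are arbitrary. Therefore $\sum_j\sk_{b_j}(y,\zeta_{j-1}\eta_{S^c})=0$ almost everywhere on $\{0<\rho<1\}$. There are countably many such cycles, so $\sk$ is closed for a.e.\ $(y,\rho)$. By (F1) we may define $v(y,\rho)$ by
\begin{equation}\label{eq:v}
\sk\in-\frac1{2\chi(\rho)}\sum_iv_i\xi^i+\mathcal E_\rho .
\end{equation}

\step{Step 4: The chain rule.}
The function $\tau_{e_i}W$ is $W$ composed with finitely many exchanges. Hence $\tau_{e_i}W-W=\sum_jf_j$, with $f_j$ local and odd for some bond $b_j$. By \eqref{eq:k}, the limit in (b) is $\int\psi\,\mathcal L(\sk)\,d\fm$, where $\mathcal L(\varphi)=\sum_j\nu_\rho[\varphi_{b_j}f_j]$ is continuous on $\HH_\rho$.

If $\varphi_b=\nabla_b\Gamma$ for a formal sum $\Gamma$ of local functions, then $\mathcal L(\varphi)=-2\nu_\rho[\Gamma(\tau_{e_i}W-W)]$, and only finitely many terms contribute. For $\Gamma=\Gamma_g$ the sum telescopes to zero. The form $\sum_lE_l\xi^l$ corresponds to $\Gamma=\sum_x(E\cdot x)\eta_x$, which gives
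\[
\mathcal L(\varphi)=-2E_i\sum_x\operatorname{Cov}_{\nu_\rho}(\eta_x,W)=-2E_i\,\chi(\rho)\widetilde W'(\rho).
\]
So $\mathcal L(\sk)=v_i\widetilde W'$, which is (b). The case $W=\eta_0$ reads $v_i=-\nu_\rho[\sk_i\xi_{(0,i)}]$, so $v$ is measurable and square integrable.

\step{Step 5: The cost.}
By Step 2 and \eqref{eq:v}, $\langle\sj-\sk,\Pi_\rho\xi^i\rangle_\rho=(q+Dv)_i$. This gives (d), where $\sj-\sk=\varphi_0$. The Gram matrix of the $\Pi_\rho\xi^i$ is $\sigma$, so $\|\sj-\sk\|_\rho^2\ge(q+Dv)\cdot\sigma^{-1}(q+Dv)$. This gives (c).
\end{proof}

\begin{corollary}\label{cor:fick}
In setting (M), $\varrho\in H^1(O)$ for $\mathbf P$-a.e.\ $\varrho$, $\ \mathbf E\|\nabla\varrho\|_{L^2(O)}^2<\infty$, and $q=-D(\varrho)\nabla\varrho$.
\end{corollary}

\begin{proof}
Property (b) with $W=\eta_0$ and a summation by parts give $v=\nabla\varrho$. Since $h\to0$, property (c) gives $q=-Dv$.
\end{proof}

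\section{Large Deviation Upper Bound via the Structure of a Vortex}\label{sec:upper}

We now assume \eqref{H}. By the entropy inequality, the event in \eqref{H} has vanishing probability under any admissible sequence. Hence $\mu[\Delta_\phi]\to0$. Proposition \ref{prop:reg} shows that setting (M) applies to a small square around any point of $U$, and there $\varrho=\bar\rho$. Corollary \ref{cor:fick} and a partition of unity give
\begin{equation}\label{eq:fick}
\cJ(F^N)\to\int F\cdot\bar q\,du\qquad\text{if }F\in C_c^\infty(U;\R^2)\text{ and }F^N_{(x,i)}=N^{-1}F_i(x/N)+O(N^{-2}).
\end{equation}
The error term is handled by Lemma \ref{lem:elem}(v).

\subsection{Conservation Laws on Circles}

In the rest of Sections \ref{sec:upper} and \ref{sec:lower}, $\fm,q,v$ refer to setting (V). We omit the index $k$ when possible. Let $\hr=(\cos\theta,\sin\theta)$ and $\hth=\hr^\perp$, and write $q_r=q\cdot\hr$, $q_\theta=q\cdot\hth$. Consider the subspaces of $L^2(d\theta;\R^2)$
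\[
\mathsf Q=\Big\{q:\ q_\theta\text{ is constant},\ \int q_r\,d\theta=0\Big\},\qquad
\mathsf V=\Big\{v:\ v_r\text{ is constant},\ \int v_\theta\,d\theta=0\Big\}.
\]
They are orthogonal to each other.

\begin{lemma}\label{lem:circle}
For $ds\,\fm_s$-a.e.\ $(s,\rho)$, $q(s,\cdot,\rho)\in\mathsf Q$ and $v(s,\cdot,\rho)\in\mathsf V$. In the sense of distributions on $(0,1)\times\R$,
\begin{equation}\label{eq:CE}
\partial_s\fm_s-\partial_\rho(v_r\fm_s)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $x_k$ at the origin. Let $\psi\in C_c^\infty(0,1)$, and let $f$ be a smooth function of $\theta$.

\step{Step 1: The gradient.}
The field $\psi(s)f(\theta)\hr/(2\pi|x|)$ has divergence $-a_x^2\psi'f$, and the field $\psi(s)\hth/(2\pi|x|)$ has divergence zero. The discrete divergences differ from these by $O(|x|^{-3})$, whose sum over the support tends to zero. Summation by parts in Proposition \ref{prop:two}(b) gives
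\[
\int\psi f\,\widetilde W'v_r\,d\fm=\int\psi'f\,\widetilde W\,d\fm,\qquad\int\psi\,\widetilde W'v_\theta\,d\fm=0 .
\]
Every polynomial is of the form $\widetilde W$. If $\int f\,d\theta=0$, the right side of the first identity vanishes by Lemma \ref{lem:M}. So $v\in\mathsf V$. The choice $f=1$ gives \eqref{eq:CE}.

\step{Step 2: The current.}
Let $\phi_0\in C_c^\infty(\R^2)$ be radial and equal to $1$ near $0$, with $\int\phi_0=1$. Let $\phi_1(u)=f(\theta)\zeta(|u|)$, where $\int f\,d\theta=0$, $\zeta\in C_c^\infty(0,\infty)$ and $\int\zeta(w)\,dw/w=1$. Then
\[
\int_0^\infty\nabla\phi_0(x/r)\frac{dr}{r^2}=-\frac{\hr}{|x|},\qquad\int_0^\infty\nabla\phi_1(x/r)\frac{dr}{r^2}=\frac{f'(\theta)\hth}{|x|}.
\]
Set $X^j_r=r^{-2}\sum_x\phi_j(x/r)\eta_x$. For a smooth function $\mathcal G$ of two variables, define
\[
\Phi=\frac1{2\pi}\int_1^N\psi\Big(1-\frac{\log r}n\Big)\,\mathcal G(X^0_r,X^1_r)\,r\,dr .
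\]
Since $\psi$ vanishes near $0$, we have $|\Phi|\le CN^{2-c}$. So $\cJ(\nabla\Phi)\to0$ by \eqref{eq:basic}. For $b=(x,i)$, only radii $r$ comparable to $|x|$ contribute to $\nabla_b\Phi$, and
\[
\nabla_b\Phi=\frac{\xi_b}{2\pi}\sum_{j=0,1}\int\psi\Big(1-\frac{\log r}n\Big)\,\partial_j\mathcal G(X^0_r,X^1_r)\,\partial_i\phi_j(x/r)\frac{dr}{r^2}+O(|x|^{-2}).
\]
For these radii the factor $\psi$ equals $\psi(s)+O(1/n)$. Moreover, $X^0_r-\bar\eta_{B_{|x|}}$ and $X^1_r$ tend to zero in $L^2(\mu)$, uniformly, by Lemma \ref{lem:elem}(ii),(iii). In view of \eqref{eq:2block}, Proposition \ref{prop:two}(a) applies to the small form $\eps\nabla\Phi$ for the two choices $\mathcal G=G(X^0)$ and $\mathcal G=G(X^0)X^1$. It gives
\[
\int\psi(s)G'(\rho)\,q_r\,d\fm=0,\qquad\int\psi(s)G(\rho)f'(\theta)\,q_\theta\,d\fm=0 .
\]
As $\psi,G,f$ are arbitrary, $q\in\mathsf Q$.
\end{proof}

We use the superposition principle \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS} in the following form.
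\begin{enumerate}
\item[(F3)] Let probability measures $\fm_s$ on $[0,1]$ solve \eqref{eq:CE} with $v_r\in L^2(ds\,\fm_s)$. Then $s\mapsto\fm_s$ has a weakly continuous version on $[0,1]$. There is a random absolutely continuous path $\rho(\cdot)$, with $\dot\rho=-v_r(s,\rho)$ a.e., such that $\rho(s)$ has law $\fm_s$ for every $s$.
\end{enumerate}

\subsection{Boundary Values and the Observable}

\begin{lemma}\label{lem:bdry}
We have $\fm^k_0=\delta_{\gamma_k}$, $\ \mu[\tau_{x_k}V_k]\to\fm^k_1[\widetilde V_k]$, and
\[
\cJ(A^N)\to\int A\cdot\bar q\,du+\sum_k\kappa_k\int_0^1\fm^k_s[q_\theta]\,ds .
\]
\end{lemma}

\begin{proof}
For fixed $L$, \eqref{H} shows that $\bar\eta_{B_{e^{-L}N}}$ converges in $L^2(\mu)$ to the average of $\bar\rho$ over the square of radius $e^{-L}$ around $z_k$. Apply Corollary \ref{cor:sum} with $L'=sn$, and let $L\to\infty$ after $N\to\infty$. This gives $\limsup_N\|\bar\eta_{B_{N^{1-s}}}-\gamma_k\|_\mu\le C\sqrt s$. Hence $\fm_0=\delta_{\gamma_k}$.

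Since $\cD(\Lambda)\to0$, the limit of $\mu$ seen from $x_k$ is exchangeable. It therefore equals $\int\nu_\rho\,\mathfrak n(d\rho)$ for some $\mathfrak n$. By Lemma \ref{lem:elem}(iv),
\[
\limsup_N\|\bar\eta_{B_\ell}-\bar\eta_{B_{N^{1-s}}}\|_\mu\le C\sqrt{1-s}+C/\ell .
\]
Letting $\ell\to\infty$ and $s\to1$ gives $\mathfrak n=\fm_1$.

For the current, take two smooth cutoffs with values in $[0,1]$. The first, $\zeta_L(u)$, vanishes near the $z_k$ and equals $1$ at distance more than $e^{-L}/2$ from them. The second, $\psi\in C_c^\infty(0,1)$, equals $1$ on $[\delta,1-\delta]$. Write
\[
A^N=\zeta_L(x/N)A^N+\psi(s)A^N+F.
\]
By \eqref{eq:fick}, the first term contributes $\int\zeta_LA\cdot\bar q$ in the limit. Near $x_k$, the second term equals $\eps^{-1}a_x\kappa_k\psi(s)\hth$ up to a field of vanishing $\ell^2$ norm. By Proposition \ref{prop:two}(a) it contributes $\sum_k\kappa_k\int\psi\,\fm^k_s[q_\theta]\,ds$.

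The remainder satisfies $|F|\le C/r_x$. It is supported on the sets $B_{e^{-L}N}\setminus B_{N^{1-2\delta}}$ and $B_{N^\delta}$ around the $x_k$. Corollary \ref{cor:sum} and Lemma \ref{lem:elem}(v) give $\limsup|\cJ(F)|\le C(\sqrt\delta+L^{-1/16})$. Let $\delta\to0$ and $L\to\infty$.
\end{proof}

\subsection{Proof of the Upper Bound in Theorem \ref{th:main}}

Take $\mathcal T=[0,t]$ and $X=(\lambda,\beta)\cdot Z_N$. The Gibbs variational principle states that
\begin{equation}\label{eq:gibbs}
\frac nt\log\EE\, e^{tX/n}=\sup_P\{E_PX-nh\}.
\end{equation}

\step{Step 1: Admissible sequences.}
Since $n\eps^2=2\pi$ and $D=\sigma/2\chi$, Proposition \ref{prop:two}(c) reads
\[
\liminf nh\ge\pi\int_{\{0<\rho<1\}}\Big(q\cdot\sigma^{-1}q+\frac{q\cdot v}\chi+\frac{v\cdot\sigma v}{4\chi^2}\Big)d\fm .
\]
Integrate first in $\theta$. The middle term vanishes by Lemma \ref{lem:circle}. By Cauchy--Schwarz, $q\cdot\sigma^{-1}q\ge q_\theta^2/(\hth\cdot\sigma\hth)$ and $v\cdot\sigma v\ge v_r^2/(\hr\cdot\sigma^{-1}\hr)$. For a positive definite matrix $S$,
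\begin{equation}\label{eq:det}
\int_0^{2\pi}\frac1{\hr\cdot S\hr}\,\frac{d\theta}{2\pi}=\frac1{\sqrt{\det S}} .
\end{equation}
As $q_\theta$ and $v_r$ do not depend on $\theta$, we obtain
\[
\liminf nh\ge\pi\sum_k\int_0^1\fm^k_s\Big[\frac{q_\theta^2}{\sigma_*}+\frac{\sigma_*}{4\chi^2}v_r^2\Big]ds ,
\]
where the integrand is zero for $\rho\in\{0,1\}$. Now use Lemma \ref{lem:bdry}, the inequality $\kappa\lambda q_\theta-\pi q_\theta^2/\sigma_*\le\kappa^2\lambda^2\sigma_*/4\pi$, and the random paths $\rho_k$ given by (F3). These paths start at $\gamma_k$, so
\begin{equation}\label{eq:up}
\limsup\,(E_PX-nh)\le\sum_k\mathsf E\Big[\beta\cdot\widetilde V_k(\rho_k(1))+\frac{\kappa_k^2\lambda^2}{4\pi}\int_0^1\sigma_*(\rho_k)\,ds-\cA(\rho_k)\Big]\le\Psi(\lambda,\beta).
\end{equation}
Every subsequence has a further subsequence along which this holds. So the bound by $\Psi$ holds for the whole sequence.

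\step{Step 2: Sequences with $nh\to\infty$.}
Fix $K>0$, let $\vartheta=K/(nh)$, and let $P'=\vartheta P+(1-\vartheta)\PP$. By convexity of entropy, $P'$ is admissible with $nh'\le K$. The sequence $\EE X$ is bounded, by \eqref{eq:up} applied to $\PP$ and $\pm X$. Applying \eqref{eq:up} to $P'$ and $2X$ gives $2\vartheta E_PX\le K+C$ for large $N$, with $C$ independent of $K$. For $K=2C$ this means $E_PX\le\frac34nh$. Thus $E_PX-nh\to-\infty$.

\smallskip
The two steps show that the upper limit of \eqref{eq:gibbs} is at most $\Psi(\lambda,\beta)$. Since $\Psi$ is finite everywhere, $\Psi^*$ has compact level sets and $Z_N$ is exponentially tight. The exponential Chebyshev inequality gives the upper bound for closed sets.\qed

\section{Large Deviation Lower Bound}\label{sec:lower}

\subsection{Proof of the Lower Bound in Theorem \ref{th:main}}

\step{Step 1: Reduction to mixtures of smooth strategies.}
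A \emph{strategy} $S$ consists of smooth functions $\rho_k:[0,1]\to(0,1)$ and $f_k:[0,1]\to\R$, with $\rho_k(0)=\gamma_k$ and $\dot\rho_k,f_k\in C_c^\infty(0,1)$. Its outcome and its cost are
\[
Z(S)=\Big(\sum_k\kappa_k\int_0^1f_k\sigma_*(\rho_k)\,ds,\ \sum_k\widetilde V_k(\rho_k(1))\Big),\qquad
\mathcal C(S)=\sum_k\Big(\pi\int_0^1f_k^2\sigma_*(\rho_k)\,ds+\cA(\rho_k)\Big).
\]
Write $\rho=\sin^2\vartheta$ with $\vartheta\in[0,\pi/2]$. Then $\cA(\rho)=2\pi\int\sqrt{\det D(\rho)}\,\dot\vartheta^2\,ds$. This is finite exactly when $\vartheta\in H^1$, and it is continuous on $H^1$. So the supremum in \eqref{eq:Psi} may be restricted to the paths allowed in strategies. Letting $f_k$ approach the constant $\kappa_k\lambda/2\pi$, we find
\[
\Psi(\lambda,\beta)=\sup_S\{(\lambda,\beta)\cdot Z(S)-\mathcal C(S)\}.
\]
By the Fenchel--Moreau theorem, $\Psi^*$ is the lower semicontinuous convex envelope of $Z\mapsto\inf\{\mathcal C(S):Z(S)=Z\}$. It therefore suffices to prove the following. For finitely many strategies $S_j$, weights $\alpha_j>0$ of sum one, and any neighborhood $\mathcal O$ of $\bar Z=\sum_j\alpha_jZ(S_j)$,
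\begin{equation}\label{eq:low}
\liminf_{N\to\infty}\frac nt\log\PP[Z_N\in\mathcal O]\ge-\sum_j\alpha_j\mathcal C(S_j).
\end{equation}

\step{Step 2: Tilt the dynamics.}
For $\rho\in(0,1)$ define two vector fields on the circle,
\[
\mathsf a_\rho=\frac{\sigma^{-1}\hr}{\hr\cdot\sigma^{-1}\hr},\qquad\mathsf b_\rho=\frac{\sigma_*\hth}{\hth\cdot\sigma\hth}.
\]
Their components satisfy
\[
\mathsf a_\rho\cdot\hr=1,\quad\mathsf a_\rho\cdot\hth=\tfrac12\partial_\theta\log(\hr\cdot\sigma^{-1}\hr),\quad\sigma\mathsf b_\rho\cdot\hth=\sigma_*,\quad\sigma\mathsf b_\rho\cdot\hr=-\tfrac12\sigma_*\partial_\theta\log(\hth\cdot\sigma\hth).
\]
By \eqref{eq:det}, $\mathsf b_\rho\cdot\hth$ has mean one. Therefore
\begin{equation}\label{eq:ab}
\mathsf a_\rho\in\mathsf V,\qquad\sigma(\rho)\mathsf b_\rho\in\mathsf Q,\qquad\mathsf b_\rho-\mathsf b_{\rho'}\in\mathsf V .
\end{equation}
To a strategy we associate the forcing
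\[
E(k,s,\theta)=f_k(s)\,\mathsf b_{\rho_k(s)}(\theta)-\frac{\dot\rho_k(s)}{2\chi(\rho_k(s))}\,\mathsf a_{\rho_k(s)}(\theta).
\]
Since $\mathsf a_\rho\cdot\sigma\mathsf b_\rho=0$, \eqref{eq:det} gives
\begin{equation}\label{eq:costE}
\pi\sum_k\int E\cdot\sigma(\rho_k(s))E\ ds\,\frac{d\theta}{2\pi}=\mathcal C(S).
\end{equation}
Fix $\delta>0$ and take $g_1,g_2$ from (F2). Let $\varphi_0=\sum_iE_i(\xi^i+\nabla\Gamma_{g_i})$ and $\omega=\eps\varphi_0^N$. Then $\sum_b\omega_b^2\le C/n$ for every configuration.

Cut $[0,t]$ into consecutive intervals $\mathcal T_j$ of lengths $\alpha_jt$. Let $P$ be the law of the chain with the original initial distribution in which, during $\mathcal T_j$, the rate $c_b$ is replaced by $c_be^{\omega_b}$, with $\omega$ built from $S_j$. Girsanov's formula reads
\begin{equation}\label{eq:gir}
\log\frac{dP}{d\PP}=\mathcal M_t+\int_0^t\sum_bc_b\big(\omega_be^{\omega_b}-e^{\omega_b}+1\big)\,dt' .
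\end{equation}
Here $\mathcal M$ is a $P$-martingale with $E_P\mathcal M_t^2\le Ct/n$, and the integral is at most $Ct/n$.

\step{Step 3: Identification of the profile.}
Let $P'$ be $P$ conditioned on any events whose $P$-probabilities are bounded away from zero. By \eqref{eq:gir}, $P'$ is admissible. Consider its averaged state on $\mathcal T_j$.

For a test form $\varphi$, the sum of $\varphi^N$ over the jumps, minus its compensator, is a $P$-martingale of variance $O(t)$. So
\[
\cJ(\varphi^N)=\sum_b\mu[c_be^{\omega_b}\varphi^N_b]+O(t^{-1/2}),
\]
and hence $\eps^{-1}(\cJ-\cK)(\varphi^N)\to\langle\varphi_0,\varphi\rangle$. By Proposition \ref{prop:two}(d) and Lemma \ref{lem:circle}, for a.e.\ $(s,\rho)$,
\[
q+D(\rho)v=\sigma(\rho)E,\qquad q\in\mathsf Q,\quad v\in\mathsf V .
\]
This problem has at most one solution, because $\mathsf Q\perp\mathsf V$ and $D$ is positive definite. By \eqref{eq:ab}, for $\rho\in(0,1)$ the solution is $q=f_k\sigma(\rho)\mathsf b_\rho$ and $v=2\chi(\rho)(E-f_k\mathsf b_\rho)$. In particular,
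\[
q_\theta=f_k(s)\sigma_*(\rho),\qquad v_r=-\chi(\rho)\,\frac{\dot\rho_k(s)}{\chi(\rho_k(s))}.
\]
These two formulas also hold for $\rho\in\{0,1\}$. The velocity $-v_r$ is Lipschitz in $\rho$, and $\rho_k$ is its integral curve issued from $\gamma_k$. By (F3) and Lemma \ref{lem:bdry}, $\fm^k_s=\delta_{\rho_k(s)}$ for all $s$. Lemma \ref{lem:bdry}, applied on each $\mathcal T_j$, now gives $E_{P'}Z_N\to\bar Z$.

\step{Step 4: Concentration and cost.}
It follows that $Z_N\to\bar Z$ in $P$-probability. Otherwise we could condition, along a subsequence, on an event $\{e\cdot(Z_N-\bar Z)>c\}$ with $e$ a fixed vector and $c>0$, and contradict Step 3.

Next take $P'=P$. By \eqref{eq:gir}, the contribution of $\mathcal T_j$ to $\frac ntH(P|\PP)$ converges to $\alpha_j\pi\|\varphi_0\|^2$. Since $\fm^k_s=\delta_{\rho_k(s)}$, (F2) and \eqref{eq:costE} give
\[
\limsup_{N\to\infty}\frac ntH(P|\PP)\le\sum_j\alpha_j\mathcal C(S_j)+C\delta,
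\]
with $C$ independent of $\delta$. The entropy inequality gives
\[
\log\PP[Z_N\in\mathcal O]\ge-\frac{H(P|\PP)+\log2}{P[Z_N\in\mathcal O]} .
\]
Letting $N\to\infty$ and then $\delta\to0$ proves \eqref{eq:low}, and with it the lower bound for open sets. That bound implies that the lower limit in \eqref{eq:main} is at least $\Psi^{**}=\Psi$. Theorem \ref{th:main} is proved.\qed

\subsection{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:slit}]
We use a change of gauge, as in \cite{BDL}. Let $\Theta(u)=\pm\frac1{2\pi}\zeta(u)\arg\frac{u-z_1}{u-z_2}$, where $\zeta\in C_c^\infty(U)$ equals $1$ near $\Sigma$. Choose the sign so that $\Theta$ drops by $1$ across $\Sigma$ in the direction $\mathsf n$. Define $\Theta$ on $\Sigma$ by its limit from the side to which $\mathsf n$ points, with any bounded values at the ends.

The gradient of $\Theta$ off $\Sigma$ extends to a field $A$ with charges $\pm1$ at $z_1,z_2$. Let $A^N_{(x,i)}$ be the signed crossing number of the bond, plus $\Theta((x+e_i)/N)-\Theta(x/N)$. If $r_x\ge10$, this is the integral of $A$ along the rescaled bond. So $A^N$ is a vortex field, and
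\[
Q_t(A^N)-Q_t^\Sigma=\sum_x\Theta(x/N)\big(\eta_x(t)-\eta_x(0)\big).
\]
Divided by $t$, the right side is bounded. It is exponentially negligible at speed $t/n$, by \eqref{H} and the Riemann integrability of $\Theta$.

In the same way, \eqref{H} and \eqref{eq:fick}, applied to $\PP$ and to gradient fields, show that $\nabla\cdot\bar q=0$ weakly. Since $\bar q$ is continuous, testing against mollifications of $\Theta$ gives $\int A\cdot\bar q=\bar J$. Now apply Theorem \ref{th:main}, noting that $\Psi_\gamma(\cdot,0)$ is even.

In cases (b) and (c) the chain is irreducible, so the limit in $t$ exists for each $N$. The last claim follows because $t_N$ may grow arbitrarily fast.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:occ}]
Take $A^N=0$, $z_1=z$ and $V_1=\eta_0$. By Cauchy--Schwarz, the infimum of $\cA$ over paths from $\bar\rho(z)$ to $a$ is the displayed function of $a$. This gives the rate function.

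That function is at least $c(a-\bar\rho(z))^2$. Hence, for any local $V$, we have $\Psi_{\bar\rho(z)}(0,\beta\widetilde V)=\beta\widetilde V(\bar\rho(z))+O(\beta^2)$. So the time average of $\tau_{\lfloor Nz\rfloor}V$ converges in probability to $\widetilde V(\bar\rho(z))$. In case (c), start from the steady state and take expectations.
\end{proof}

\appendix

\section{The Hydrodynamic Hypothesis: Proof of Proposition \ref{prop:H}}\label{app:H}

\textit{Case (a).} Hoeffding's inequality gives $\log\nu_\gamma[e^{cN^2\Delta_\phi^2}]=o(N^2)$ for small $c>0$. By Jensen's inequality and stationarity, the same holds for the time average of $\Delta_\phi$. So the probability in \eqref{H} is at most $e^{-c'N^2}$.

\smallskip
In cases (b) and (c) the terms with $N^2/t$ vanish. Suppose that \eqref{H} fails. Conditioning on the event in \eqref{H} gives, along a subsequence, admissible laws with $\mu[\Delta_\phi]\ge\delta/2$, where $\mathcal T=[0,t]$. We show that this is impossible.

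\step{Step 1: A global energy bound, and case (b).}
Let $\nu=\nu_{1/2}$ in case (b). In case (c), let $\nu$ be the product measure with densities $\rho_\partial(x/N)$. Mix $\mu$ with $N^{-10}\nu_{1/2}$ as in Proposition \ref{prop:reg}; the resulting errors tend to zero. Apply \eqref{eq:basic} to $\Phi=\log u$ with $u=\sqrt{\mu/\nu}$. Since $\osc\Phi\le CN^2=o(t)$, we get $-\mu[\cH(\nabla\Phi)]\le o(1)$.

Pair $\eta$ with $\eta^b$. An exchange contributes at most $-c\cD_b^{\Lambda_N}$ to $\mu[\cH(\nabla\Phi)]$ in case (b). In case (c) it contributes at most $-c\cD_b^{\Lambda_N}+CN^{-2}$, because $\sz+\sz^{-1}=2+O(N^{-2})$ for $\sz^2=\nu(\eta^b)/\nu(\eta)$. The flip $\eta\to\eta^x$ at a boundary site is reversible for $\nu$. It contributes at most $-c\mathcal G_x$, where $\mathcal G_x=\nu[(u(\eta^x)-u(\eta))^2]$.

In case (b) we obtain $\cD(U_N)\to0$. Lemma \ref{lem:elem}(ii),(iii) then gives $\mu[\Delta_\phi]\to0$, a contradiction. In case (c) we obtain
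\begin{equation}\label{eq:global}
\cD(U_N)+\sum_{x\text{ boundary}}\mathcal G_x\le C .
\end{equation}
So setting (M) and Corollary \ref{cor:fick} apply with $O=U$. The stationary equation has a solution $\bar\rho\in C^2(\overline U)$ \cite[Chapter 15]{GT}, with values in $(0,1)$ by the maximum principle. It remains to prove that $\varrho=\bar\rho$ for $\mathbf P$-a.e.\ $\varrho$.

\step{Step 2: The boundary condition.}
Let $G$ be a cylinder function, $\phi\in C^\infty(\R^2)$, and $w_x=\eta_x-\rho_\partial(x/N)$. Summation by parts gives
\[
N^{-2}\sum_{x\in U_N}\partial_i\phi(x/N)w_x=N^{-1}\sum_{(x,i)\subset U_N}\phi(x/N)(w_x-w_{x+e_i})+N^{-1}\sum_{x\text{ boundary}}\alpha_xw_x+O(1/N),
\]
with bounded deterministic $\alpha_x$. Multiply by $G(\rho^N)$ and integrate against $\mu$.

For a boundary site, $G(\rho^N)$ does not depend on $\eta_x$. Hence $|\mu[Gw_x]|\le C\mathcal G_x^{1/2}$. There are $O(N)$ boundary sites, so by \eqref{eq:global} they contribute $O(N^{-1/2})$. Bounding the sum over bonds by Lemma \ref{lem:elem}(i), we get
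\[
\Big|\mathbf E\Big[G(\varrho)\int_U\partial_i\phi\,(\varrho-\rho_\partial)\Big]\Big|\le C_G\|\phi\|_{L^2(U)} .
\]
Integrate by parts. The resulting integral over $\partial U$ is then also bounded by a multiple of $\|\phi\|_{L^2(U)}$, so it vanishes. Thus $\varrho$ has trace $\rho_\partial$, and $w:=\varrho-\bar\rho\in H_0^1(U)$ almost surely.

\step{Step 3: Uniqueness of the statistical solution.}
Let $G$ be a cylinder function and $\Phi=N^2G(\rho^N)$. Then $\cJ(\nabla\Phi)=O(N^2/t)\to0$. Proposition \ref{prop:two}(a) and Corollary \ref{cor:fick} give
\[
\mathbf E\int_U\nabla\frac{\delta G}{\delta\varrho}\cdot D(\varrho)\nabla\varrho=0 .
\]
By density, this extends to cylinder functions built on $\phi_j\in H_0^1(U)$.

Let $P_m$ be the projection onto the first $m$ Dirichlet eigenfunctions of $U$. Let $g$ satisfy $g'(0)=0$ and $g''(w)=(a^2+w^2)^{-1}$, where $a>0$. Take $G=\int g(P_mw)$. Its derivative $P_m[g'(P_mw)]$ converges to $g'(w)$ in $H^1_0$, with norm at most $a^{-2}\|\nabla w\|_{L^2}$. Pass to the limit and subtract the equation for $\bar\rho$:
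\[
\mathbf E\int g''(w)\nabla w\cdot D(\varrho)\nabla w=\mathbf E\int g''(w)\nabla w\cdot(D(\bar\rho)-D(\varrho))\nabla\bar\rho\le C\,\mathbf E\int g''(w)|w||\nabla w| .
\]
We conclude as in the classical comparison principle \cite[Chapter 10]{GT}. Since $g''(w)w^2\le1$, we get $\mathbf E\int|\nabla\operatorname{arsinh}(w/a)|^2\le C$, uniformly in $a$. Poincar\'e's inequality gives $\mathbf E\int\operatorname{arsinh}^2(w/a)\le C$. Letting $a\to0$ forces $w=0$.\qed

\section{Analysis of the Cost: Proof of Proposition \ref{prop:DPT}}\label{app:cost}

\step{Step 1: A corner of $\Psi_\gamma$.}
Put $p=\lambda^2/4\pi$ and $\mathcal S(\rho)=\int_0^1(\sigma_*(\rho)-\sigma_*(\gamma))\,ds$. Then
\[
\Psi_\gamma(\lambda,0)-p\,\sigma_*(\gamma)=\sup_\rho\{p\,\mathcal S(\rho)-\cA(\rho)\}.
\]
A path with $\mathcal S>0$ must leave a fixed neighborhood of $\gamma$, so it has $\cA\ge a_0>0$. Such paths exist with finite $\cA$, and $\mathcal S$ is bounded. Hence $p_c=\inf_{\mathcal S>0}\cA/\mathcal S$ lies in $(0,\infty)$.

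For $p\le p_c$ the supremum is zero. Along a minimizing sequence for $p_c$ we have $\liminf\mathcal S\ge a_0/p_c$. So for $p>p_c$ the supremum is at least $(p-p_c)a_0/p_c$. Thus $\Psi_\gamma(\cdot,0)$ is quadratic up to $\lambda_c=\sqrt{4\pi p_c}$, where its one-sided derivatives satisfy $0<J_-<J_+$. Taking the Legendre transform gives the first claim.

\step{Step 2: An example.}
We add a constant to the porous medium rates of \cite{GLT}. For $m\ge1$, let
\[
c_i=1+\sum_{l=0}^m\ \prod_{j\in\{-l,\dots,m+1-l\}\setminus\{0,1\}}\eta_{je_i}.
\]
Let $W_l$ be the product of $\eta_{je_i}$ over $j\in\{0,\dots,m+1\}\setminus\{l\}$. Then
\[
c_i\xi_{(0,i)}=\xi_{(0,i)}+\sum_{l=0}^m\tau_{-le_i}(W_{l+1}-W_l),\qquad W_0=\tau_{e_i}W_{m+1}.
\]
So $c_i\xi_{(0,i)}$ is a sum of functions of the form $\tau_xW-W$, which implies $\xi^i\perp\mathcal E_\rho$. Therefore
\[
\sigma_*(\rho)=2\chi(\rho)\big(1+(m+1)\rho^m\big).
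\]
As $m\to\infty$, this converges to $2\chi$ uniformly on $[\frac14,\frac34]$. For large $m$ it therefore has a local maximum in that interval, with value close to $\frac12$. That maximum is not global, because $\sigma_*(1-1/m)\to2/e>\frac12$.\qed

\end{document}
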